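\documentclass[12pt]{article}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title{Second Moments and the Bandlimited Interpolation of Random Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thakur proved that the bandlimited interpolation of independent samples, uniformly distributed in $[-\alpha,\alpha]$ and placed at the zeros of a sine-type function, almost surely has bounded averages over the intervals $[-r,r]$. The original proof rests on the duality of $H^{1}$ and $BMO$. We give a short, elementary proof by computing the second moment of a finite quadratic form. It uses only the size of the interpolation kernels. It also gives a stronger conclusion: for any independent, centered and uniformly bounded samples, the supremum of the mean squares of the interpolation has finite expectation.
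\end{abstract}

\noindent{\small Mathematics Subject Classification (2020): Primary 30E05; Secondary 94A20, 30D15, 60F15}

\noindent{\small Keywords: Sampling theorem, Nonuniform sampling, Sine-type functions, Random series, Second moment method}

\section{Introduction}\label{SecIntro}

The Whittaker-Shannon-Kotelnikov series
\[
\sum_{k=-\infty}^{\infty}a_{k}\frac{\sin(\pi(t-k))}{\pi(t-k)}
\]
turns square-summable samples $a_{k}$ into a bandlimited signal of finite energy. Measurement noise does not usually decay in time, so one would like to interpolate samples that are only bounded. The series can then diverge, and Boche and M\"onich \cite{BM08} exhibited a bounded sequence with no bounded interpolation of the same bandwidth.

Thakur \cite{Th11} used one additional sample to define a \textit{bandlimited interpolation} $f$ of arbitrary bounded data, given at the integers or more generally at the zeros of a sine-type function $S$. The averages of $|f|$ can be unbounded. However, the main theorem of that paper (\cite{Th11}, Theorem 2) states that for independent samples uniformly distributed in $[-\alpha,\alpha]$,
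\begin{equation}\label{Average}
\sup_{r>0}\frac{1}{2r}\int_{-r}^{r}|f(t)|\,dt<\infty\qquad\text{almost surely.}
\end{equation}
The proof in \cite{Th11} splits the samples between two half lines, and bounds each part of $f$ on the opposite half line by Kolmogorov's three-series theorem. It then places $f(\cdot+ic)/S(\cdot+ic)$ in $BMO$, using Fefferman's duality theorem and a sampling inequality for Hardy spaces. A growth estimate and two Poisson integrals carry these bounds to a horizontal line and back. Related spaces of bandlimited functions were later studied by Lyubarskii and Ortega-Cerd\`a \cite{LO13} and by Bellavita and Peloso \cite{BP23}, but we have not found another proof of (\ref{Average}) in the literature.

In this paper, we prove (\ref{Average}) by expanding a square. The mean square of a finite sampling series over $[-r,r]$ is a quadratic form in the samples. Its diagonal part is bounded, and its off-diagonal part has variance $O(1/r)$, which is small enough to be summed over $r=1,2,4,\dots$. The only tools are the maximum principle, the Cauchy-Schwarz inequality and Fatou's lemma. We need no result from \cite{Th11}, no bound for the Hilbert transform and no convergence theorem for random series.

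The probabilistic devices here are classical, and our contribution is to show that they suffice for this problem. Controlling averages of nonnegative quantities through variances along a geometric sequence is familiar from Etemadi's proof of the strong law of large numbers \cite{Et81}. The variance bound for a quadratic form is the simplest case of the moment inequalities of Whittle \cite{Wh60}. Quadratic functionals of interpolated noise also appear in work of Stefanov and Tindel \cite{ST23} on inverse problems.

Section \ref{SecBG} contains the definitions, and Section \ref{SecBounded} gives two estimates on the interpolation kernels. The theorem is stated and proved in Section \ref{SecRandom}.

\section{Background Material}\label{SecBG}

We keep the setting of \cite{Th11}. Let $X=\{x_{k}\}_{k\in\mathbb{Z}}$ be an increasing real sequence that is \textit{separated}, meaning that $\lambda:=\inf_{k}(x_{k+1}-x_{k})>0$. Its \textit{generating function} is
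\[
S(z)=z^{\delta}\lim_{R\to\infty}\prod_{0<|x_{k}|<R}\left(1-\frac{z}{x_{k}}\right),
\]
with $\delta=1$ if $0\in X$ and $\delta=0$ otherwise. We assume throughout that $S$ is \textit{sine-type}. This means that the product converges to an entire function of some finite exponential type $\pi b$, and that for each $\epsilon>0$ there are $C_{1}(\epsilon),C_{2}(\epsilon)>0$ with
\begin{equation}\label{SineType}
C_{1}(\epsilon)\leq e^{-\pi b|\mathrm{Im}(z)|}|S(z)|\leq C_{2}(\epsilon)\qquad\text{whenever }\mathrm{dist}(z,X)>\epsilon.
\end{equation}
The function $S$ is real on $\mathbb{R}$, and its zeros are simple and are exactly the points of $X$.

We also fix a point $\tilde{x}\notin X$. The \textit{bandlimited interpolation} of the data $\tilde{A}=\{a_{k}\}\cup\{\tilde{a}\}$ at $\tilde{X}=X\cup\{\tilde{x}\}$ is
\begin{equation}\label{Series}
f(z)=\tilde{a}\frac{S(z)}{S(\tilde{x})}+\sum_{k=-\infty}^{\infty}a_{k}\frac{S(z)}{S'(x_{k})}\left(\frac{1}{z-x_{k}}-\frac{1}{\tilde{x}-x_{k}}\right),
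\end{equation}
with removable singularities filled in. We only need this series on the real line, where its convergence is checked in Section \ref{SecBounded}.

The notation $u\lesssim v$ means that $u\leq Cv$ for a constant $C$ depending only on $X$ and $\tilde{x}$, and $u\eqsim v$ means that $u\lesssim v\lesssim u$. For instance, $\tilde{x}$ has positive distance from $X$, so
\begin{equation}\label{Extra}
|\tilde{x}-x_{k}|\eqsim1+|x_{k}|.
\end{equation}
An interval of length $1$ contains at most $1+1/\lambda$ points of $X$, so for all real $t$,
\begin{equation}\label{Sum}
\sum_{k=-\infty}^{\infty}(1+|t-x_{k}|)^{-4/3}\leq2\left(1+\frac{1}{\lambda}\right)\sum_{m=1}^{\infty}m^{-4/3}\lesssim1.
\end{equation}
In particular, $\sum_{k}(1+|x_{k}|)^{-2}\lesssim1$.

\section{Interpolation Kernels and Bounded Data}\label{SecBounded}

The estimates in this section are deterministic. They concern the kernels
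\[
\phi_{k}(z)=\frac{S(z)}{S'(x_{k})(z-x_{k})},
\]
which are entire and real on $\mathbb{R}$. The first is standard (see \cite{Le96}), and we derive it from the definition for completeness.

\begin{lem}\label{LemSize}
The function $S$ is bounded on $\mathbb{R}$, and for all $k\in\mathbb{Z}$ and $t\in\mathbb{R}$,
\[
|\phi_{k}(t)|\lesssim\frac{1}{1+|t-x_{k}|},\qquad|\phi_{k}(\tilde{x})|\lesssim\frac{1}{1+|x_{k}|}.
\]
\end{lem}

\begin{proof}
The function $S(z)/(z-x_{k})$ has no zeros in the disc $|z-x_{k}|\leq\lambda/2$, and by (\ref{SineType}) its modulus is $\eqsim1$ on the boundary. The maximum principle, applied to this function and its reciprocal, gives the same bounds on the whole disc. Hence $|S'(x_{k})|\eqsim1$, and $|S|\lesssim1$ and $|\phi_{k}|\lesssim1$ on the disc. At real points outside all of these discs, (\ref{SineType}) gives $|S|\lesssim1$ directly. Thus $S$ is bounded on $\mathbb{R}$ and $|\phi_{k}(t)|\lesssim\min(1,|t-x_{k}|^{-1})$. The bound at $\tilde{x}$ follows from (\ref{Extra}).
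\end{proof}

The $k$th term of (\ref{Series}) at a real point $t$ equals $a_{k}\phi_{k}(t)(\tilde{x}-t)/(\tilde{x}-x_{k})$. Since $1+|x_{k}|\leq(1+|t|)(1+|t-x_{k}|)$, its modulus is $\lesssim|a_{k}|(1+|t|)^{2}(1+|x_{k}|)^{-2}$. For bounded data, the series therefore converges uniformly on bounded intervals, and
\begin{equation}\label{Local}
\sup_{|t|\leq1}|f(t)|\lesssim|\tilde{a}|+\sum_{k=-\infty}^{\infty}\frac{|a_{k}|}{(1+|x_{k}|)^{2}}.
\end{equation}

The second estimate says that the kernels overlap little at distant points.

\begin{lem}\label{LemOverlap}
For all $s,t\in\mathbb{R}$,
\[
\sum_{k=-\infty}^{\infty}|\phi_{k}(s)\phi_{k}(t)|\lesssim(1+|s-t|)^{-2/3}.
\]
\end{lem}

\begin{proof}
Let $u_{k}=1+|s-x_{k}|$ and $v_{k}=1+|t-x_{k}|$. The larger of these is at least $(1+|s-t|)/2$, so Lemma \ref{LemSize} gives
\[
|\phi_{k}(s)\phi_{k}(t)|\lesssim\frac{1}{u_{k}v_{k}}\leq\frac{1}{\max(u_{k},v_{k})^{2/3}\min(u_{k},v_{k})^{4/3}}\lesssim\frac{u_{k}^{-4/3}+v_{k}^{-4/3}}{(1+|s-t|)^{2/3}}.
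\]
Now sum over $k$ and use (\ref{Sum}).
\end{proof}

\section{Global Averages for Random Data}\label{SecRandom}

We prove Thakur's theorem in the following stronger form.

\begin{thm}\label{ThmRandom}
Let $X\subset\mathbb{R}$ be a separated sequence whose generating function is sine-type, and let $\tilde{x}\notin X$. Let $\{a_{k}\}$ be independent real random variables with $E(a_{k})=0$ and $|a_{k}|\leq\alpha$, and let $\tilde{a}$ be any random variable with $|\tilde{a}|\leq\alpha$. Then the bandlimited interpolation $f$ of $\tilde{A}$ at $\tilde{X}$ satisfies
\begin{equation}\label{MeanSquare}
E\left(\sup_{r>0}\frac{1}{2r}\int_{-r}^{r}|f(t)|^{2}dt\right)\lesssim\alpha^{2}.
\end{equation}
In particular, $\sup_{r>0}\frac{1}{2r}\int_{-r}^{r}|f(t)|\,dt<\infty$ almost surely.
\end{thm}

Theorem 2 of \cite{Th11} is the last assertion for i.i.d.\ samples uniformly distributed in $[-\alpha,\alpha]$. The bound on $\tilde{a}$ is irrelevant to that assertion, since changing $\tilde{a}$ only adds a multiple of the bounded function $S$ to $f$.

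We first treat finite sums without the extra sample. For a continuous function $h$ on $\mathbb{R}$, we write
\[
M(h)=\sup_{r\geq1}\frac{1}{2r}\int_{-r}^{r}|h(t)|^{2}dt.
\]
Such suprema can be taken over rational $r$, so all those considered here are measurable.

\begin{lem}\label{LemFinite}
Let $\{a_{k}\}$ be as in Theorem \ref{ThmRandom} and let $g_{N}=\sum_{|k|\leq N}a_{k}\phi_{k}$. Then $E(M(g_{N}))\lesssim\alpha^{2}$, uniformly in $N$.
\end{lem}

\begin{proof}
The indices $j$ and $k$ run from $-N$ to $N$. Let $G_{jk}(r)=\frac{1}{2r}\int_{-r}^{r}\phi_{j}(t)\phi_{k}(t)\,dt$. Expanding the square gives
\[
\frac{1}{2r}\int_{-r}^{r}g_{N}(t)^{2}dt=\sum_{k}a_{k}^{2}G_{kk}(r)+2\sum_{j<k}a_{j}a_{k}G_{jk}(r)=:D_{r}+2Z_{r}.
\]
Lemma \ref{LemOverlap} with $s=t$ shows that $D_{r}\lesssim\alpha^{2}$.

The products $a_{j}a_{k}$, $j<k$, are mutually orthogonal. Indeed, when two different ones are multiplied, some sample occurs exactly once, and it has mean zero and is independent of the others. Using Lemma \ref{LemOverlap} again, we get
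\begin{align}
E(Z_{r}^{2})\leq\alpha^{4}\sum_{j,k}G_{jk}(r)^{2}&=\frac{\alpha^{4}}{4r^{2}}\int_{-r}^{r}\int_{-r}^{r}\Big(\sum_{k}\phi_{k}(s)\phi_{k}(t)\Big)^{2}ds\,dt\nonumber\\
&\lesssim\frac{\alpha^{4}}{r^{2}}\int_{-r}^{r}\int_{-\infty}^{\infty}\frac{ds\,dt}{(1+|s-t|)^{4/3}}\lesssim\frac{\alpha^{4}}{r}.\label{Variance}
\end{align}
By the Cauchy-Schwarz inequality, $E|Z_{r}|\lesssim\alpha^{2}r^{-1/2}$.

For each $r\geq1$ there is an integer $n\geq0$ with $r\leq2^{n}<2r$, and the average of $g_{N}^{2}$ over $[-r,r]$ is at most twice its average over $[-2^{n},2^{n}]$. Therefore $M(g_{N})\lesssim\alpha^{2}+\sum_{n\geq0}|Z_{2^{n}}|$, and
\[
E(M(g_{N}))\lesssim\alpha^{2}+\alpha^{2}\sum_{n=0}^{\infty}2^{-n/2}\lesssim\alpha^{2}.\qedhere
\]
\end{proof}

It remains to restore the extra sample and let $N\to\infty$.

\begin{proof}[Proof of Theorem \ref{ThmRandom}]
Truncating the series (\ref{Series}) to $|k|\leq N$ gives the function
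\[
f_{N}(t)=g_{N}(t)+\big(\tilde{a}-g_{N}(\tilde{x})\big)\frac{S(t)}{S(\tilde{x})}.
\]
Since $S$ is bounded on $\mathbb{R}$, we have $M(f_{N})\lesssim M(g_{N})+|\tilde{a}|^{2}+|g_{N}(\tilde{x})|^{2}$. The $a_{k}$ are orthogonal, so by Lemma \ref{LemSize},
\[
E|g_{N}(\tilde{x})|^{2}\leq\alpha^{2}\sum_{|k|\leq N}|\phi_{k}(\tilde{x})|^{2}\lesssim\alpha^{2}.
\]
Together with Lemma \ref{LemFinite}, this gives $E(M(f_{N}))\lesssim\alpha^{2}$. Now $f_{N}\to f$ uniformly on each interval $[-r,r]$, so $M(f)\leq\liminf_{N}M(f_{N})$, and Fatou's lemma yields $E(M(f))\lesssim\alpha^{2}$. The mean squares with $r<1$ are $\lesssim\alpha^{2}$ by (\ref{Local}). This proves (\ref{MeanSquare}).

The supremum in (\ref{MeanSquare}) is thus finite almost surely. The last assertion follows because the average of $|f|$ is at most the square root of the average of $|f|^{2}$.
\end{proof}

\begin{rem*}
The argument also covers unbounded noise, such as Gaussian noise. Replace the bounds on the samples in Theorem \ref{ThmRandom} by $E(a_{k}^{4})\leq\alpha^{4}$ and $E|\tilde{a}|^{2}\leq\alpha^{2}$. By Minkowski's inequality, the right side of (\ref{Local}) has second moment $\lesssim\alpha^{2}$. This handles $r<1$ and shows that (\ref{Series}) almost surely converges uniformly on bounded intervals. In Lemma \ref{LemFinite}, we now have $E(D_{r})\lesssim\alpha^{2}$, and (\ref{Variance}) gives $\mathrm{var}(D_{r})\leq\alpha^{4}\sum_{k}G_{kk}(r)^{2}\lesssim\alpha^{4}/r$. So $|D_{r}-E(D_{r})|$ can be summed over $r=2^{n}$ along with $|Z_{r}|$, and the rest of the proof is unchanged.
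\end{rem*}

We close with an example showing that Lemma \ref{LemFinite} does not rest on a singular integral estimate in disguise.

\begin{example*}
Take $X=\mathbb{Z}$ and replace $\phi_{k}(t)$ by the positive kernel $(1+|t-k|)^{-1}$. Lemmas \ref{LemOverlap} and \ref{LemFinite} hold for these kernels with the same proofs. On the other hand, $\sum_{|k|\leq N}(1+|t-k|)^{-1}\gtrsim\log N$ for $|t|\leq N$, so the map from samples to functions is not even bounded from $l^{2}$ to $L^{2}$.
\end{example*}

The $BMO$ estimate in \cite{Th11} holds for all bounded data and depends on the cancellation in the kernel $1/(t-x_{k})$. We do not recover that estimate, and Theorem \ref{ThmRandom} does not require it, because the random samples supply all of the cancellation that is needed.

\end{document}
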